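\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\E}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\tdet}{T_\mathrm{det}}
\newcommand{\tperc}{T_\mathrm{perc}}
\newcommand{\lc}{\lambda_\mathrm{c}}
\newcommand{\Floc}{F_\mathrm{loc}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\topic}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}

\begin{document}

\title{A Short Proof of Tight Bounds on the Percolation Time\\ in Mobile Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a {\it mobile geometric graph}, the nodes of a Poisson point process in $\rset^d$ perform independent Brownian motions and are linked whenever they are close. The {\it percolation time\/} is the first time at which a given node belongs to the infinite component. Sinclair and Stauffer proved that, above the percolation threshold, it exceeds~$t$ with probability $\exp(-\Omega(t^{d/(d+2)}))$. We give a short proof of their theorem, consisting of a static Peierls argument and one induction on time. The proof gives the tail $\exp(-\Theta(t/\log t))$ in two dimensions and $\exp(-\Theta(t))$ in higher dimensions, as they conjectured.
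\end{abstract}

\section{Introduction}

A wireless network of bounded average degree is disconnected at any given moment, even when it has a giant component. If the nodes move, however, a node that is cut off now can expect to join the giant component later. This paper is about how long it has to wait.

We work in the {\it mobile geometric graph\/} (MGG) model of~\cite{BMW,SS}. At time~$0$ the nodes form a Poisson point process of intensity~$\lambda$ in~$\rset^d$, where $d\ge2$. They then follow independent Brownian motions with variance $s^2>0$ per coordinate and unit time. At each step $i=0,1,\ldots$ we form a graph~$G_i$ by joining all pairs of nodes at distance at most~$r$, with $r$ normalized so that a ball of radius~$r$ has unit volume. If $\lambda$ exceeds the {\it percolation threshold\/} $\lc=\lc(d)$, each~$G_i$ almost surely has a unique infinite component. What makes the model hard to analyze is its long memory: a region that is short of nodes takes a long time to refill.

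\subsubsection*{Results}

{\bf Percolation.}\ \
Add a node~$u$ that starts at the origin and moves independently of the other nodes. Let $\tperc$ be the first step~$i$ at which $u$ is within distance~$r$ of the infinite component of~$G_i$. The main theorem of Sinclair and Stauffer~\cite[Theorem~1.2]{SS} states that $\pr{\tperc\ge t}=\exp(-\Omega(t^{d/(d+2)}))$ for all $\lambda>\lc$, $s>0$ and $d\ge2$. It is contained in the following result, proved in Section~\ref{sec:percolation}.

\begin{theorem}\label{thm:percolation}
Fix $d\ge2$, $\lambda>\lc$ and $s>0$. For any motion of~$u$ that is independent of the MGG, we have $\pr{\tperc\ge t}=\exp(-\Omega(t/\log t))$ if $d=2$, and $\pr{\tperc\ge t}=\exp(-\Omega(t))$ if $d\ge3$.
\end{theorem}

All implied constants depend on $\lambda$, $s$ and~$d$ alone. Observing the graph at all real times can only shorten the wait, so the bounds hold in continuous time too.

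The idea of the proof is as follows. Whenever $u$ misses the infinite component, some finite region~$R$ is responsible, and a Peierls argument shows that large regions are exponentially unlikely. We delete all nodes in~$R$. This cannot help~$u$, and it leaves a Poisson process of trajectories that is independent of what we saw in~$R$. The deletion lowers the intensity $n$ steps later by $O(|R|\,n^{-d/2})$ at every point. At any step where the accumulated loss is small, the remaining nodes are still supercritical and $u$ gets a fresh trial. So $u$ can stay out for $t$ steps only if it fails many fresh trials, or if the deleted regions have total volume at least of order $t/\sum_{n\le t}n^{-d/2}$. A single induction bounds both possibilities at once.

\par\medskip\noindent
{\bf Detection.}\ \
Let $\tdet$ be the first step at which $u$ is within distance~$r$ of any node. Its tail was determined in~\cite[Theorem~1.1]{SS}; for completeness we reprove this in Section~\ref{sec:detection}.

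\begin{theorem}\label{thm:detection}
Fix $\lambda,s>0$, and let $u$ either stay at the origin or follow a Brownian motion with variance~$s^2$. Then $\pr{\tdet\ge t}=\exp(-\Theta(t/\log t))$ if $d=2$, and $\pr{\tdet\ge t}=\exp(-\Theta(t))$ if $d\ge3$.
\end{theorem}

Since $\tperc\ge\tdet$, Theorem~\ref{thm:percolation} is tight for these motions of~$u$. This confirms the conjecture of~\cite{SS} on the tail of~$\tperc$, which to our knowledge was open.

\subsubsection*{Related work}

The model is due to van den Berg, Meester and White~\cite{BMW}, and the percolation time was introduced in~\cite{SS}. The proof in~\cite{SS} tessellates a large cube, requires every cell to be well populated at a sequence of times, and couples the motion of the nodes with that of a fresh Poisson process. Peres, Sinclair, Sousi and Stauffer~\cite{PSSS} combined this coupling with a multi-scale analysis and obtained $\exp(-\Omega(t/\log^{3+6/d}t))$, the best earlier bound we know of. Our proof needs no coupling of Brownian motions, no density estimates for cells and no hierarchy of scales. Its one substantial input is a static theorem of Penrose and Pisztora~\cite{PP}. Their work is also used in~\cite{SS}, through a large deviation estimate; we need only a qualitative statement.

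The closest argument to ours is that of Srinivasan, Dhara and Honnappa~\cite{SDH}, who study finite, possibly interacting, systems on compact manifolds. They create independent trials in a box around the target by discarding the trajectories seen in earlier trials and thinning the rest, and this device is also at the core of our induction. Up to a finite-size error, their tail bound is $\exp(-\Omega(t^{1/3}))$, with $t/\log t$ in place of~$t$ when $d=2$. What we add is to discard only the nodes in a Peierls contour, and to let the sizes of the contours determine when the next trial takes place.

Giving up a little intensity in exchange for independence is the familiar method of sprinkling; see~\cite{Sznitman} for its use with Poisson processes of trajectories. The block construction in Lemma~\ref{lem:peierls} is standard static renormalization~\cite{PP,Penrose}.

\section{Preliminaries}\label{sec:prelims}

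We write $|A|$ for the volume of a Borel set $A\subseteq\rset^d$. The closed ball of radius~$\ell$ and the closed axis-parallel cube of side~$\ell$, both centered at the origin, are denoted $B_\ell$ and~$Q_\ell$.

\topic{Poisson point processes}%
A {\it configuration\/} is a locally finite subset of~$\rset^d$. An event~$F$, viewed as a measurable set of configurations, is {\it decreasing\/} if it is preserved under removal of nodes. It is {\it determined by\/} a set~$R$ if it depends only on the nodes in~$R$. We write $\mathbf{P}_\lambda$ for the law of the Poisson point process of intensity~$\lambda$. We use the standard facts that mapping, independently marking or independently thinning a Poisson process yields a Poisson process, and that its restrictions to disjoint sets are independent~\cite[Chapter~5]{LP}.

\topic{Random geometric graphs}%
The {\it graph in\/} a region consists of the nodes in that region, with edges between nodes at distance at most~$r$. A component of the graph in a cube is {\it crossing\/} if it comes within distance~$r$ of every face. Diameters are Euclidean. The following is a weak form of~\cite[Proposition~2]{PP}; see also~\cite[Proposition~10.13]{Penrose}.

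\begin{theorem}[Penrose and Pisztora]\label{thm:pp}
Let $d\ge2$ and $\lambda>\lc$. With $\mathbf{P}_\lambda$-probability tending to~$1$ as $L\to\infty$, the graph in~$Q_{4L}$ has a crossing component and all its other components have diameter less than~$L$.
\end{theorem}

\topic{Mobile geometric graphs}%
Let $\Pi_i$ be the configuration at step~$i$. The displacement of a node over $n$ steps has density at most $q_n=(2\pi s^2n)^{-d/2}$. Put
$$
g(t)=1+\sum_{n=1}^{t-1}q_n,
$$
so that $g(t)=\Theta(\log t)$ for $d=2$ and $g(t)=\Theta(1)$ for $d\ge3$.

Fix~$t$ and points $x_0,\ldots,x_{t-1}$, which will be the locations of~$u$. The {\it trajectory\/} of a node is $w=(w_0,\ldots,w_{t-1})$, where $w_i$ is its location at step~$i$ minus~$x_i$. The trajectories form a Poisson process on $(\rset^d)^t$, whose intensity measure we call~$\mu$. Brownian motion and translations preserve Lebesgue measure, so for Borel sets $A,R$ and $0\le i<j<t$,
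\begin{equation}\label{eq:mu}
\mu(w_i\in A)=\lambda|A|
\qquad\text{and}\qquad
\mu(w_i\in R,\ w_j\in A)\le \lambda|R|\cdot q_{j-i}|A|.
\end{equation}

\section{Percolation time}\label{sec:percolation}

We first state a proposition that turns a static union bound for a decreasing event into a bound on how long the event can persist. We prove it at the end of the section.

\begin{proposition}\label{pro:persist}
Let $\epsilon\in(0,1)$ and $a>0$, and let $H$ be a decreasing event. Suppose that $H$ is contained in a countable union of events~$F_k$, where $F_k$ is determined by a bounded Borel set~$R_k$, and that
\begin{equation}\label{eq:cover}
\sum_k \mathbf{P}_{(1-\epsilon)\lambda}[F_k]\,e^{a|R_k|}\le e^{-a}.
\end{equation}
Then for all $t\ge1$ and $x_0,\ldots,x_{t-1}\in\rset^d$,
$$
\pr{\Pi_i-x_i\in H\text{ for all }0\le i<t}\le\exp\left(-\frac{a\epsilon t}{g(t)}\right).
$$
\end{proposition}

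The next lemma supplies the union bound. It involves no motion.

\begin{lemma}\label{lem:peierls}
Let $H$ be the event that no node in~$B_r$ belongs to an infinite component. If $(1-\epsilon)\lambda>\lc$, then $H$ satisfies the hypotheses of Proposition~\ref{pro:persist} for some $a=a(d,\lambda,\epsilon)>0$.
\end{lemma}

\begin{proof}
Clearly $H$ is decreasing. Write $\mathbf{P}=\mathbf{P}_{(1-\epsilon)\lambda}$ and $\theta=1-\mathbf{P}[H]$; since the intensity is supercritical, $\theta>0$.

Let $L\ge2r$. To each site $z\in\zset^2$, viewed as a point of a coordinate plane of~$\rset^d$, attach the cube $\Lambda_z=Lz+Q_{4L}$. Call~$z$ {\it good\/} if the graph in~$\Lambda_z$ has a crossing component~$K_z$ and all its other components have diameter less than~$L$; otherwise call it {\it bad}. By Theorem~\ref{thm:pp} we can fix~$L$ so that the probability~$p$ of being bad satisfies $16p^{1/25}<\theta/2$.

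If $z$ and~$z'$ are good nearest neighbors, then $K_z$ and~$K_{z'}$ intersect. Indeed, take a path in~$K_z$ that crosses~$\Lambda_z$, starting from the face on the side of~$z'$ and heading to the opposite face. Stop it as soon as it reaches or passes the hyperplane midway between these faces. The stopped path lies in~$\Lambda_{z'}$ and has diameter at least $2L-r\ge L$, so it is part of~$K_{z'}$.

We cover~$H$ by events of two kinds.
\begin{itemize}
\item Let $\Floc$ be the event that no node in~$B_r$ belongs to a component of diameter at least~$L$ of the graph in~$\Lambda_0$. It is determined by~$\Lambda_0$. An infinite path from a node in~$B_r$, stopped on first reaching distance at least~$L$ from that node, lies in $B_{L+2r}\subseteq\Lambda_0$. Hence $\Floc\subseteq H$ and $\mathbf{P}[\Floc]\le1-\theta$.

\item A {\it contour\/} is either the single site~$0$ or a circuit around~$0$ in~$\zset^2$, with diagonal steps allowed. For a contour~$\gamma$, let $F_\gamma$ be the event that all its sites are bad. It is determined by $\bigcup_{z\in\gamma}\Lambda_z$. If $\gamma$ has $n$ sites, then at least $n/25$ of them are congruent modulo~$5$ and so have disjoint cubes. Hence $\mathbf{P}[F_\gamma]\le p^{n/25}$. A circuit around~$0$ with $n$ sites visits one of $(1,0),\ldots,(n,0)$, so there are at most $n8^{n-1}\le16^n$ contours with $n$ sites.
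\end{itemize}
If no~$F_\gamma$ occurs, then by planar duality~\cite[Chapter~2]{Kesten} there is an infinite nearest-neighbor path of good sites starting at~$0$. Consecutive sets~$K_z$ along it intersect, so $K_0$ lies in an infinite component. If $\Floc$ does not occur either, then $K_0$ has a node in~$B_r$, and $H$ fails. Thus our events cover~$H$.

With $V=(4L)^d$, the sum in~(\ref{eq:cover}) is at most
$$
S(a)=(1-\theta)e^{aV}+\sum_{n\ge1}\left(16p^{1/25}e^{aV}\right)^n .
$$
By the choice of~$L$, we have $S(0)<1$ and $S$ is continuous at~$0$. Therefore $S(a)\le e^{-a}$ for some $a>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:percolation}]
Choose $\epsilon\in(0,1)$ with $(1-\epsilon)\lambda>\lc$, and take $H$ and~$a$ from Lemma~\ref{lem:peierls}. Condition on the locations $x_0,\ldots,x_{t-1}$ of~$u$, which does not change the law of the MGG. Then $\tperc\ge t$ exactly when $\Pi_i-x_i\in H$ for all $i<t$. By Proposition~\ref{pro:persist}, $\pr{\tperc\ge t}\le\exp(-a\epsilon t/g(t))$.
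\end{proof}

\subsubsection*{Proof of Proposition~\ref{pro:persist}}

Put $b=a/g(t)$ and $p_k=\mathbf{P}_{(1-\epsilon)\lambda}[F_k]$. For a deterministic Borel set~$D$ of trajectories, let $E_i(D)$ be the event that, once the trajectories in~$D$ are deleted, the points~$w_j$ of the remaining ones form a configuration in~$H$ at every step~$j$ with $i\le j<t$. We prove the following claim, in which $\delta_j$ bounds the fraction of the intensity at step~$j$ that is lost by deleting~$D$.

\par\medskip\noindent
{\bf Claim.}\ \
{\it Let $0\le i\le t$. Suppose that $D$ and $\delta_i,\ldots,\delta_{t-1}\ge0$ satisfy
\begin{equation}\label{eq:loss}
\mu(w\in D,\ w_j\in A)\le\delta_j\lambda|A|\qquad\text{for all $i\le j<t$ and all bounded Borel sets $A$.}
\end{equation}
Then}
$$
\pr{E_i(D)}\le\exp\Bigl(-b\sum_{j=i}^{t-1}(\epsilon-\delta_j)\Bigr).
$$

The proposition is the case $i=0$, $D=\emptyset$, $\delta_j=0$. We use downward induction on~$i$, the case $i=t$ being trivial. Let $i<t$ and write $M=\exp\bigl(-b\sum_{j=i+1}^{t-1}(\epsilon-\delta_j)\bigr)$, so that our goal is $\pr{E_i(D)}\le Me^{-b(\epsilon-\delta_i)}$.

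If $\delta_i\ge\epsilon$ we skip step~$i$: by induction, $\pr{E_i(D)}\le\pr{E_{i+1}(D)}\le M$, which suffices.

Now let $\delta_i<\epsilon$. By (\ref{eq:mu}) and~(\ref{eq:loss}), the points~$w_i$ of the trajectories outside~$D$ form a Poisson process with an intensity function~$\rho$ satisfying $(1-\epsilon)\lambda\le\rho\le\lambda$. Select each such trajectory independently with probability $(1-\epsilon)\lambda/\rho(w_i)$. The points~$w_i$ of the selected trajectories form a Poisson process~$\Phi$ of constant intensity $(1-\epsilon)\lambda$. Define
$$
D_k=D\cup\{w\colon w_i\in R_k\}.
$$
Suppose that $E_i(D)$ occurs. Since $H$ is decreasing, $\Phi\in H$, and so $\Phi\in F_k$ for some~$k$. Again since $H$ is decreasing, $E_{i+1}(D_k)$ occurs. For each fixed~$k$, the event $\{\Phi\in F_k\}$ depends only on the trajectories in~$D_k$ and on which of them are selected, while $E_{i+1}(D_k)$ depends only on the trajectories outside~$D_k$. These two events are therefore independent, and
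$$
\pr{E_i(D)}\le\sum_k p_k\pr{E_{i+1}(D_k)}.
$$
By~(\ref{eq:mu}), the set~$D_k$ satisfies~(\ref{eq:loss}) for $j>i$ with $\delta_j+q_{j-i}|R_k|$ in place of~$\delta_j$. As $b\sum_{j=i+1}^{t-1}q_{j-i}\le b\,g(t)=a$, the induction hypothesis gives $\pr{E_{i+1}(D_k)}\le Me^{a|R_k|}$. Hence, by~(\ref{eq:cover}),
$$
\pr{E_i(D)}\le M\sum_k p_ke^{a|R_k|}\le Me^{-a}\le Me^{-b(\epsilon-\delta_i)},
$$
where the last step uses $b(\epsilon-\delta_i)\le b\le a$. This proves the claim and the proposition.\qed

\par\bigskip\noindent
{\bf Remark:}
Brownian motion entered only through~(\ref{eq:mu}). The bound $\exp(-a\epsilon t/g(t))$ thus holds whenever the nodes are displaced by i.i.d.\ processes whose increments over any $n$ consecutive steps have density at most~$q_n$, with $g$ defined from these numbers~$q_n$.

\section{Detection time}\label{sec:detection}

We now prove Theorem~\ref{thm:detection}, which is needed only to see that Theorem~\ref{thm:percolation} is tight.

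For the upper bound, let $H$ be the event that $B_r$ contains no node. Apply Proposition~\ref{pro:persist} with the single event $F_1=H$, and with $R_1=B_r$, $\epsilon=1/2$ and $a=\lambda/4$. Condition~(\ref{eq:cover}) reads $e^{-\lambda/2}e^{\lambda/4}\le e^{-\lambda/4}$, so $\pr{\tdet\ge t}\le\exp(-\lambda t/(8g(t)))$.

For the lower bound we count visits, as in~\cite{SS}. Given the motion of~$u$, the number of trajectories that visit~$B_r$ before step~$t$ is Poisson with some mean~$m$. By Jensen's inequality,
$$
\pr{\tdet\ge t}=\E{e^{-m}}\ge e^{-\E{m}}.
$$
Extend the trajectories to $2t$ steps and average~$\mu$ over the motion of~$u$. The resulting measure~$\bar\mu$ is that of a random walk started from $\lambda$ times Lebesgue measure, with centered Gaussian steps of variance $s^2$ or~$2s^2$ per coordinate. The walks that visit~$B_r$ before step~$t$ have $\bar\mu$-measure~$\E{m}$, and the number of visits to~$B_r$ before step~$2t$ has $\bar\mu$-integral~$2\lambda t$. From any point of~$B_r$, the walk is in~$B_r$ after $n\ge1$ steps with probability at least~$\kappa q_n$, where $\kappa=2^{-d/2}e^{-2r^2/s^2}<1$. The Markov property at the first visit now gives $2\lambda t\ge\E{m}\,\kappa\,g(t)$. Hence $\pr{\tdet\ge t}\ge\exp(-2\lambda t/(\kappa g(t)))$, as required.\qed

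\section{Some open questions}

\begin{enumerate}
\item For a target that stays at the origin, does $-(g(t)/t)\log\pr{\tperc\ge t}$ converge? If so, how does the limit behave as $\lambda$ decreases to~$\lc$? Our constant depends on the block size~$L$, over which we have no quantitative control.

\item The induction relies on the independence of disjoint sets of trajectories. Do the bounds of Theorem~\ref{thm:percolation} have analogues for interacting nodes, such as those of~\cite{SDH}?
\end{enumerate}

\end{document}
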